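\documentclass[pre,amssymb,amsmath]{revtex4}

\newcommand{\E}{\mathsf{E}\,}
\newcommand{\Prob}{\mathsf{P}}

\begin{document}

\title{Weighted scale-free networks with arbitrary preference for edges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the Dorogovtsev--Mendes model of a growing weighted network for an arbitrary, possibly random, preference function and arbitrary weight increments. The only assumption is the standard condition that excludes condensation and explosion. We obtain the degree exponent from a single function of one variable and prove that the strength exponent always equals the smaller of the degree and weight exponents. When exceptional edges do not dominate the hubs, we also find the exact asymptotics of the distributions. It follows that every sublinear preference function produces a scale-free network, although its weight distribution decreases rapidly. With random edge fitness, a new transition occurs halfway to the condensation point. We also construct a preference function for which no stationary distribution exists. This disproves a conjecture on generalized preferential attachment trees.
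\end{abstract}

\maketitle

\section{Introduction}\label{s-introduction}

Power laws in growing networks are usually fragile. If new vertices choose old ones with probability proportional to $k^\nu$, where $k$ is the degree and $\nu<1$, the degree distribution is a stretched exponential \cite{krl00}. Yet real connections have no reason to obey an exactly linear law. A pair of coauthors with a hundred joint papers may attract more newcomers than a pair with ten, but hardly ten times more. So one would like to know which mechanisms survive a change of the preference function.

A weighted network is described locally by the weights $w$ of its edges, the degrees $k$ of its vertices, and the vertex strengths $s$. The strength of a vertex is the total weight of its edges. Barrat, Barth\'elemy, and Vespignani \cite{bbv04} obtained power laws for all three quantities from attachment to strong vertices. Dorogovtsev and Mendes \cite{dm04}, extending Ref.~\cite{dms01}, obtained them from a simpler rule. An edge is selected with probability proportional to its weight, this weight grows by $\Delta$, and a new vertex is joined to both ends of the edge. The exponents are
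\begin{equation}
\gamma_w=2+\frac{2}{\Delta}\,,\qquad \gamma_s=\gamma_k=2+\frac{1}{1+\Delta}\,.
\label{e-dm}
\end{equation}
These authors noticed that all their examples satisfy $\gamma_s=\min(\gamma_k,\gamma_w)$. They also proposed nonlinear and random preference functions and random increments, but did not solve these variants. The difficulty is that the rate at which a vertex gains edges is then no longer a function of its degree or strength, and the master equation does not close.

Linear rules of this kind have since been studied in detail, both rigorously and in the language of simplicial complexes \cite{gao09,tl13,br16,cb17,kov21,os24}. Beyond the linear case, the closest results are the following. The weights of the edges behave as the degrees in a preferential attachment tree, whose distribution is known for general and random preference functions \cite{rtv07,iyer23}. This does not determine the degrees in the network itself. Fountoulakis, Iyer, Mailler, and Sulzbach \cite{fims22} found the degree distribution for faces with frozen, bounded fitnesses and bounded its tail by power laws. M\'ori and Rokob \cite{mr17,mr18} studied edges that reproduce at a constant rate and die. They observed that the edges at one vertex form a branching process with its own growth rate, and they found the order of the maximal degree. We use their observation throughout. Exponents given by a ratio of two growth rates also appear in Refs.~\cite{rh02,boc22,kl26}.

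Here we find the degree and strength exponents for general preference functions, with random fitnesses and increments allowed. The ratio of growth rates turns out to be one of two competing terms. Where it prevails, we obtain the tails up to a factor $1+o(1)$ and, under a mild growth condition, the asymptotics of the degree distribution $P(k)$ itself.

Section~\ref{s-model} defines the model and states the results. Section~\ref{s-star} introduces the branching processes, Sec.~\ref{s-exponents} derives the exponents, and Sec.~\ref{s-asymptotics} derives the exact asymptotics. Particular rules are solved in Sec.~\ref{s-examples}. Section~\ref{s-counter} shows what can happen when our assumption fails.

\section{Attachment to edges with arbitrary preference}\label{s-model}

Each edge receives at birth a {\em schedule}, which consists of two sequences of finite positive numbers,
\[
f_0,f_1,f_2,\ldots\qquad\text{and}\qquad w_0\le w_1\le w_2\le\ldots\,.
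\]
An edge that has been selected $n$ times has attractiveness $f_n$ and weight $w_n$. The schedules of different edges are independent and have the same law, which is arbitrary. For example, a preference function $f(w)$ with a constant increment corresponds to $w_n=1+n\Delta$ and $f_n=f(w_n)$.

The network starts from one edge. A step consists of two operations.
\begin{list}{}{}
\item[(i)] Select an edge with probability proportional to its attractiveness, and increase its counter $n$ by one.
\item[(ii)] With probability $p_2$, join a new vertex to both ends of this edge. With probability $p_1$, join a new vertex to one end, chosen at random. Otherwise add no vertex.
\end{list}
A given end of the selected edge thus gains a connection with probability
\[
c=p_2+p_1/2\,,
\]
which we assume to be positive. The basic model of Ref.~\cite{dm04} has $c=1$.

The solution is expressed through the function
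\begin{equation}
m(\theta)=\sum_{j\ge1}\E\prod_{i=0}^{j-1}\frac{f_i}{f_i+\theta}\,,\qquad\theta>0\,,
\label{e-m}
\end{equation}
where $\mathsf E$ denotes the expectation. This function is continuous and strictly decreasing where it is finite, and it diverges as $\theta\to0$. We assume that
\begin{equation}
\frac{1}{2c}<m(\theta)<\infty\quad\text{for some }\theta>0\,.
\label{e-M}
\end{equation}
This is the usual Malthusian condition \cite{rtv07,iyer23}. It implies $m(\infty)=0$ and allows us to define $\lambda$, $\alpha$, and $\beta$ by
\begin{equation}
2c\,m(\lambda)=1\,,\qquad \alpha=\inf\{\theta>0:\ c\,m(\theta)\le1\}\,,\qquad \beta=\lambda/\alpha\,.
\label{e-rates}
\end{equation}
Since $m$ is finite in a neighborhood of $\lambda$, we have $0<\alpha<\lambda$ and $\beta>1$. The equation $c\,m(\alpha)=1$ need not hold, because $m$ may jump to infinity.

For a nonnegative random quantity $Y$, we define the exponent $\gamma_Y=1+\sup\{p\ge0:\E Y^p<\infty\}$. A distribution decaying as $y^{-\gamma}$ has exponent $\gamma$, and a rapidly decreasing one has exponent $\infty$. The sign $\cong$ means that the ratio of the two sides tends to $1$. We prove the following two statements under condition (\ref{e-M}).

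\medskip
{\bf A. Exponents.} {\em The empirical distributions of $(n,w)$ over edges and of $(k,s)$ over vertices converge almost surely to nonrandom limits. In the limit, the counter of an edge has the distribution
\begin{equation}
\Prob(n\ge j)=\E\prod_{i=0}^{j-1}\frac{f_i}{f_i+\lambda}\,,
\label{e-n}
\end{equation}
its weight is $w=w_n$, and
\begin{equation}
\gamma_k=\min(\gamma_n,\,1+\beta)\,,\qquad \gamma_s=\min(\gamma_k,\,\gamma_w)\,.
\label{e-main}
\end{equation}}

{\bf B. Exact asymptotics.} {\em If $\gamma_n>1+\beta$, then
\begin{equation}
\Prob(k>x)\cong A\,x^{-\beta}\,,\qquad A=\E W^\beta\in(0,\infty)\,,
\label{e-tailk}
\end{equation}
where $W$ is the growth amplitude of a vertex, defined in Eq.~(\ref{e-W}). If also $\gamma_w>1+\beta$, then
\begin{equation}
\Prob(s>x)\cong A\,(x/\sigma)^{-\beta}\,,\qquad
\sigma=\sum_{j\ge0}\E\Bigl[\frac{\alpha\,w_j}{f_j+\alpha}\prod_{i=0}^{j-1}\frac{f_i}{f_i+\alpha}\Bigr]\,,
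\label{e-tails}
\end{equation}
and the ratio $s/k$ of every fixed vertex tends almost surely to $\sigma$. If, in addition to both inequalities, $f_n\le K(n+w_n)$ for all $n$ with a constant $K$, then
\begin{equation}
P(k)\cong\beta A\,k^{-1-\beta}\,.
\label{e-local}
\end{equation}}

Formula (\ref{e-n}) is the known result for trees \cite{rtv07,iyer23}. The new results are Eqs.~(\ref{e-main})--(\ref{e-local}). For a constant increment $\Delta>0$ we have $\gamma_n=\gamma_w$, so that
\[
\gamma_s=\gamma_k=\min(\gamma_w,\,1+\lambda/\alpha)
\]
for every preference function satisfying condition (\ref{e-M}).

\section{The star of a vertex}\label{s-star}

We pass to continuous time in the standard way \cite{ak68,rtv07}. An edge with counter $n$ waits an exponential time of rate $f_n$ for its next selection, independently of the other edges. The successive states of this process are those of the network of Sec.~\ref{s-model}.

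Let $n(t)$, $w(t)$, and $f(t)$ be the counter, weight, and attractiveness of an edge of age $t$. Let $T_\theta$ be an independent exponential time of rate $\theta$, and put $T=T_\lambda$. Given the schedule, the probability of at least $j$ selections before $T_\theta$ is the product in Eq.~(\ref{e-m}). Therefore
\begin{equation}
m(\theta)=\E n(T_\theta)=\int_0^\infty e^{-\theta t}\,d\,\E n(t)\,,\qquad \theta\,m(\theta)=\E f(T_\theta)\,.
\label{e-ident}
\end{equation}
Any nonnegative, nondecreasing process $Y$ that is independent of these exponential times satisfies
\begin{equation}
\|Y(t)\|_p\le e^{\lambda t/p}\,\|Y(T)\|_p\,,\qquad \E\sup_t e^{-\theta t}Y(t)\le\E Y(T_\theta)\,,
\label{e-mono}
\end{equation}
where $\|Y\|_p=(\E Y^p)^{1/p}$. Both bounds follow by keeping only those values of the exponential time that exceed $t$.

We need one published theorem, due to Nerman \cite{n81} (Theorems 5.4 and 6.3 and Sec.~7 there). Consider a branching population whose members have independent, identically distributed lives and almost surely have children. Suppose that the mean measure $\mu$ of their ages at childbirth has a density, and that its Laplace transform satisfies $\hat\mu(\theta_*)=1$ and $\hat\mu(\theta')<\infty$ for some $0<\theta'<\theta_*$. Give each member $x$, born at time $b_x$, a score $\phi_x(t)\ge0$ at age $t$. The score is right-continuous with left limits and is determined by the lives of $x$ and its descendants. Suppose that $\E\sup_t e^{-\theta't}\phi(t)<\infty$. Then the population size $Z(t)$ satisfies, almost surely,
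\begin{equation}
\frac{1}{Z(t)}\sum_{x:\,b_x\le t}\phi_x(t-b_x)\to\E\phi(T_{\theta_*})\,,\qquad e^{-\theta_*t}Z(t)\to\text{a finite limit}\,.
\label{e-nerman}
\end{equation}
The last limit is almost surely positive if the sum $\sum_i e^{-\theta_*t_i}$ over the childbirth ages of one member has a finite moment of some order greater than one \cite{doney72,n81}.

Our network contains two such populations.
\begin{list}{}{}
\item[(i)] {\em All edges.} The children of an edge are the edges created by its selections. A selection creates $2c$ edges on average, so $\hat\mu=2c\,m$ and the growth rate is $\lambda$. For $\theta>\lambda$, the mean number of edges at time $t$ is at most $e^{\theta t}\sum_g[2c\,m(\theta)]^g$, so there is no explosion.
\item[(ii)] {\em The star of a vertex}, that is, the set of its edges. A new vertex has one or two founding edges, with probabilities proportional to $p_1$ and $p_2$. Every later edge of the star is created by a selection of an edge of the same star. Each such selection succeeds in adding an edge independently with probability $c$. So the star is a branching population with $\hat\mu=c\,m$.
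\end{list}
The degree $k(t)$ of a vertex of age $t$ is the size of its star. The strength $s(t)$ is the total score of the star for $\phi(t)=w(t)$.

Let us apply Eq.~(\ref{e-nerman}) to population (i). Indicator scores show that the stationary law of an edge is that of $(n(T),w(T))$, which gives Eq.~(\ref{e-n}).

For vertices, fix a set $B$ of pairs $(k,s)$. Let the score of an edge be the number of vertices created by its selections whose current degree and strength lie in $B$. This score depends only on the edge and its descendants. It is at most $n(t)$, so it is admissible by Eqs.~(\ref{e-M}) and (\ref{e-mono}). Since $T$ has no memory,
\[
\E\phi(T)=(p_1+p_2)\,m(\lambda)\,\Prob[(k(T),s(T))\in B]\,.
\]
We divide by the same expression with $B$ equal to the whole plane. The fraction of vertices in $B$ then tends almost surely to $\Prob[(k(T),s(T))\in B]$.

This proves the convergence in statement A. A typical vertex is a star observed at the independent exponential age $T$.

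\section{How to find the exponents}\label{s-exponents}

Degree and strength can be treated together. Let $X(t)$ be the total score of a star, with $\phi=1$ or $\phi=w(t)$. We show that
\begin{equation}
\gamma_X=\min(\gamma_\phi,\,\gamma_n,\,1+\beta)\,,
\label{e-gX}
\end{equation}
where $X$, $\phi$, and $n$ are taken at time $T$. For $\phi=1$ we have $\gamma_\phi=\infty$, so this is equivalent to Eq.~(\ref{e-main}). There are at most two founders, and it suffices to consider one. If its children are born at times $t_i$, then
\begin{equation}
X(t)=\phi(t)+\sum_{t_i\le t}X_i(t-t_i)\,,
\label{e-rec}
\end{equation}
where the $X_i$ are independent copies of $X$. Below, $C$ denotes constants that do not depend on $t$.

The main tool is a bound on moments. M\'ori and Rokob \cite{mr18} proved a bound of this type for integer $p$ and a Malthusian population. We need all real $p>1$, and our star need not be Malthusian.

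\medskip
{\bf Moment bound.} {\em Let $p>1$ and $\theta\ge\alpha$. If $\|n(t)\|_p+\|\phi(t)\|_p\le Ce^{\theta_0t}$ for some $\theta_0<\theta$, then}
\begin{equation}
\|X(t)\|_p\le Ce^{\theta t}\,.
\label{e-bound}
\end{equation}

We start with the mean. By monotone convergence, $c\,m(\alpha)\le1$. Hence $e^{-\theta u}\mu(du)$ has mass at most one, and it has no atom at zero. Its renewal measure $U_\theta$ therefore gives uniformly bounded mass to unit intervals. Iterating Eq.~(\ref{e-rec}), we get
\begin{equation}
e^{-\theta t}\,\E X(t)=\int_{[0,t]}e^{-\theta(t-u)}\,\E\phi(t-u)\,U_\theta(du)\le C\,,
\label{e-mean}
\end{equation}
because the integrand decays exponentially in $t-u$.

Next, let $S=\sum_iY_i$ be a finite sum of independent nonnegative variables with finite $p$th moments. For every $\rho>1$ we have the Rosenthal-type inequality
\begin{equation}
\E S^p\le\rho\sum_i\E Y_i^p+C_{p,\rho}\,(\E S)^p\,.
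\label{e-ros}
\end{equation}
To see this, write $S^p=\sum_iY_i\,[Y_i+(S-Y_i)]^{p-1}$ and use $(y+z)^{p-1}\le(1+\epsilon)y^{p-1}+C_\epsilon z^{p-1}$. Independence and H\"older's inequality give
\[
\E S^p\le(1+\epsilon)\sum_i\E Y_i^p+C_\epsilon\,(\E S)\,(\E S^p)^{1-1/p}\,.
\]
By Young's inequality, the last term is at most $\epsilon\,\E S^p+C'_\epsilon(\E S)^p$. A small $\epsilon$ yields Eq.~(\ref{e-ros}).

Let $X^{[g]}$ count only generations $0,\ldots,g$ of the star, and put $G_g=\sup_te^{-p\theta t}\,\E X^{[g]}(t)^p$. By assumption, $G_0<\infty$. Condition on the life of the founder and apply Eq.~(\ref{e-ros}) to the sum (\ref{e-rec}) for $X^{[g+1]}$. By Eq.~(\ref{e-mean}), the conditional mean of this sum is at most $\phi(t)+Ce^{\theta t}\sum_ie^{-\theta t_i}$. Minkowski's inequality gives
\begin{equation}
\Bigl\|\sum_ie^{-\theta t_i}\Bigr\|_p\le\theta\int_0^\infty e^{-\theta u}\,\|n(u)\|_p\,du<\infty\,.
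\label{e-xi}
\end{equation}
Averaging over the founder, we obtain
\[
G_{g+1}\le\rho\,c\,m(p\theta)\,G_g+C\,,
\]
with $C$ independent of $g$. Since $p\theta>\alpha$, we have $c\,m(p\theta)<1$, and we can choose $\rho>1$ with $\rho\,c\,m(p\theta)<1$. The sequence $G_g$ is then bounded. Letting $g\to\infty$ proves Eq.~(\ref{e-bound}).

\medskip
{\em Finite moments.} Take $0<p<p'<\min(\gamma_\phi-1,\gamma_n-1,\beta)$.

If $p>1$, Eq.~(\ref{e-mono}) gives $\|n(t)\|_p+\|\phi(t)\|_p\le Ce^{\lambda t/p'}$, and $\lambda/p'>\alpha$. Apply the moment bound with $\lambda/p'<\theta<\lambda/p$. Since $p\theta<\lambda$, we get $\E X(T)^p<\infty$.

If $p\le1$, then $X^p$ is at most the sum of the $p$th powers of the scores. Since $T$ has no memory,
\[
\E X(T)^p\le\E\phi(T)^p\sum_{g\ge0}[c\,m(\lambda)]^g=2\,\E\phi(T)^p<\infty\,.
\]

{\em Infinite moments.} Conversely, suppose that $\E X(T)^p<\infty$. Since $X\ge\phi$, we have $p\le\gamma_\phi-1$. It remains to show that $p\le\gamma_n-1$ and $p\le\beta$. For $p\le1$ this is automatic, because $\E n(T)=m(\lambda)<\infty$ and $\beta>1$.

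Let $p>1$ and put $a_0=\E\min(\phi(0),1)>0$. Given the selection times of the founder, the mean of $X(t)$ is at least $a_0c\,n(t)$. By Jensen's inequality, $\E n(T)^p<\infty$, so $p\le\gamma_n-1$.

Further, the schedule of an edge is independent of its birth time. Together with Eq.~(\ref{e-mono}), this gives $a_0\,\E k(t)\le\E X(t)\le Ce^{\lambda t/p}$. Hence, for every $\theta>\lambda/p$,
\[
\sum_{g\ge0}[c\,m(\theta)]^g=\E k(T_\theta)<\infty\,.
\]
So $c\,m(\theta)<1$ for all such $\theta$. This means that $\alpha\le\lambda/p$, or $p\le\beta$, and statement A is proved.

\medskip
When $\gamma_n\le1+\beta$, the degrees inherit the power law of the counters. Indeed, $k$ is at least a binomial variable with parameters $n$ and $c$, so $\Prob(k>x)\ge\frac12\Prob(n>2x/c)$ for large $x$. Markov's inequality supplies the opposite bound on the logarithmic scale. Thus $\Prob(n>x)=x^{1-\gamma_n+o(1)}$ implies $\Prob(k>x)=x^{1-\gamma_k+o(1)}$ in this regime.

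\section{Exact asymptotics}\label{s-asymptotics}

Now let $\gamma_n,\gamma_\phi>1+\beta$, and choose $p$ with $\beta<p<\min(\gamma_n,\gamma_\phi)-1$. By Eq.~(\ref{e-mono}), the norms $\|n(t)\|_p$ and $\|\phi(t)\|_p$ are $O(e^{\theta_0t})$ with $\theta_0=\lambda/p<\alpha$.

It follows that $m$ is finite and continuous near $\alpha$, and so $c\,m(\alpha)=1$. The moment bound therefore holds with $\theta=\alpha$, and Eq.~(\ref{e-nerman}) applies to the star with any $\theta'\in(\theta_0,\alpha)$. Almost surely,
\begin{equation}
e^{-\alpha t}k(t)\to W\,,\qquad e^{-\alpha t}X(t)\to\sigma_\phi W\,,\qquad\sigma_\phi=\E\phi(T_\alpha)\,.
\label{e-W}
\end{equation}
Here $k$ and $X$ include all founders, and $W>0$ by Eq.~(\ref{e-xi}). For $\phi=w(t)$, the constant $\sigma_\phi$ is the $\sigma$ of Eq.~(\ref{e-tails}). This proves that $s/k\to\sigma$.

Let $\tau_x$ be the first time at which $X$ exceeds $x$. Then $\Prob[X(T)>x]=\E e^{-\lambda\tau_x}$, or
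\begin{equation}
x^\beta\,\Prob[X(T)>x]=\E\bigl(xe^{-\alpha\tau_x}\bigr)^\beta\,.
\label{e-hit}
\end{equation}
By Eq.~(\ref{e-W}), $xe^{-\alpha\tau_x}\to\sigma_\phi W$ almost surely. For $0<y\le x$, put $t_y=\alpha^{-1}\ln(x/y)$. The moment bound gives
\begin{equation}
\Prob\bigl(xe^{-\alpha\tau_x}\ge y\bigr)\le\Prob[X(t_y)\ge x]\le Cy^{-p}\,,
\label{e-ui}
\end{equation}
and for $y>x$ the left-hand side vanishes. Since $p>\beta$, the variables averaged in Eq.~(\ref{e-hit}) are bounded in $L^q$ for some $q>1$. We may thus pass to the limit under the expectation. This proves Eqs.~(\ref{e-tailk}) and (\ref{e-tails}).

\medskip
The asymptotics of $P(k)$ does not follow from that of its tail and needs a further argument. Take $X=k$. For $j\ge2$, the degree equals $j$ during the interval $[\tau_{j-1},\tau_j)$, whose length we denote by $d_j$. So
\[
P(j)=\E H_j\,,\qquad H_j=e^{-\lambda\tau_{j-1}}\bigl(1-e^{-\lambda d_j}\bigr)\,.
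\]
Let $F(t)$ be the total attractiveness of the star. The degree increases at rate $cF(t)$. Hence the integrated rate
\[
\varepsilon_j=\int_{\tau_{j-1}}^{\tau_j}cF(t)\,dt
\]
is a unit exponential variable, independent of the history up to $\tau_{j-1}$. Put $Y_j=(je^{-\alpha\tau_{j-1}})^\beta\,\varepsilon_j$. By this independence and Eqs.~(\ref{e-hit}) and (\ref{e-ui}), the $Y_j$ are bounded in $L^q$, and $\E Y_j\to A$.

The assumption $f_n\le K(n+w_n)$ makes $f(t)$ an admissible score. Equations (\ref{e-nerman}) and (\ref{e-ident}) then give
\[
cF(t)/k(t)\to c\,\E f(T_\alpha)=c\,\alpha\,m(\alpha)=\alpha
\]
almost surely. Thus $d_j\cong\varepsilon_j/(\alpha j)$, which tends to zero because $\varepsilon_j=O(\ln j)$ almost surely. Consequently,
\begin{equation}
j^{1+\beta}H_j/Y_j\to\beta\quad\text{almost surely}\,.
\label{e-ratio}
\end{equation}

To take the expectation, we need a lower bound on $F$. Let us call an edge {\em weak} if $\min_{i\le4/c}f_i<\delta$, where $\delta>0$ is so small that this has probability at most $1/8$. The following two events hold except with probability exponentially small in $j$.
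\begin{list}{}{}
\item[(i)] The edges of the star are selected at most $2j/c$ times before $\tau_j$. Indeed, each selection adds an edge to the star independently with probability $c$, and fewer than $j$ edges are added before $\tau_j$.
\item[(ii)] At most $j/4$ of the first $j$ edges of the star are weak. Indeed, their schedules are independent.
\end{list}
On these events, at most $j/2$ edges have $n>4/c$ before $\tau_j$. So at least $j/4$ edges have attractiveness at least $\delta$, and $F\ge\delta j/4$ throughout $[\tau_{j-1},\tau_j)$. Since $H_j\le\lambda d_je^{-\lambda\tau_{j-1}}$, the ratio in Eq.~(\ref{e-ratio}) is then at most $4\lambda/(c\delta)$.

The exceptional event contributes $o(1)$ to $j^{1+\beta}P(j)$, because $H_j\le1$. On its complement we use Eq.~(\ref{e-ratio}) and the uniform integrability of $Y_j$. We obtain $j^{1+\beta}P(j)\to\beta A$, which completes the proof of statement B.

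\section{Particular preference functions}\label{s-examples}

In all but the last example, $w_n=1+n\Delta$. Then $\sigma=1+\Delta\,m(\alpha)=1+\Delta/c$ whenever statement B applies, whatever the preference function.

\medskip
{\em Linear preference.} For $f(w)=w+a$ with $a>-1$, we have $\E f(t)=(1+a)e^{\Delta t}$. So $m(\theta)=(1+a)/(\theta-\Delta)$, $\lambda=\Delta+2c(1+a)$, and $\alpha=\Delta+c(1+a)$. Equation (\ref{e-n}) gives $\gamma_n=1+\lambda/\Delta$, and for $\Delta>0$ we find
\[
\gamma_w=2+\frac{2c(1+a)}{\Delta}\,,\qquad\gamma_s=\gamma_k=2+\frac{c(1+a)}{\Delta+c(1+a)}\,.
\]
The choices $c=1$ and $c=1/2$ reproduce Eq.~(\ref{e-dm}) and the other stochastic exponents of Ref.~\cite{dm04}.

The amplitude can be checked at $\Delta=0$ and $c=1$. The star is then a Yule process with two founders, and $W$ is a sum of two unit exponentials. Thus $\beta=2$, $A=6$, and $P(k)\cong12/k^3$. This agrees with the exact distribution $12/[k(k+1)(k+2)]$ of Ref.~\cite{dms01}.

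\medskip
{\em Sublinear preference.} Let $f_n$ be any nonrandom positive sequence with $f_n/n\to0$. It need not be monotone. The products in Eq.~(\ref{e-m}) then decay faster than any power of $j$, for every $\theta$. So condition (\ref{e-M}) holds, $\gamma_n=\gamma_w=\infty$, and all of statement B applies. Using Eq.~(\ref{e-ident}), we can write
\begin{equation}
P(k)\cong\beta A\,k^{-1-\beta}\,,\qquad\beta=2\,\frac{\E f(T_\lambda)}{\E f(T_\alpha)}\,.
\label{e-sub}
\end{equation}
Every sublinear preference function therefore gives a scale-free network.

If $f_n$ is nondecreasing and not constant, then $\E f(T_\lambda)<\E f(T_\alpha)$, and so $2<\gamma_k<3$. For instance, take $f(w)=w^\nu$ with $0<\nu<1$ and $\Delta>0$. The weights have the stretched exponential tail
\[
\ln\Prob(w>x)\cong-\frac{\lambda\,x^{1-\nu}}{\Delta(1-\nu)}\,,
\]
while the degrees and strengths have power laws with infinite variance.

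\medskip
{\em Saturating preference.} Let $c=1$, $f_n=1$ for $n<M$, and $f_n=h$ for $n\ge M$. Then $\theta\,m(\theta)=1+(h-1)(1+\theta)^{-M}$. For $M=1$, Eqs.~(\ref{e-rates}) are quadratic and give
\begin{equation}
\gamma_s=\gamma_k=1+\frac{1+\sqrt{1+8h}}{2\sqrt h}\,.
\label{e-step}
\end{equation}
This covers the range $[3,\infty)$ for $h\le1$. For general $M$, the exponent equals $3$ at $h=1$. As $h\to\infty$, we have $\alpha^{M+1}\cong h$ and $\lambda^{M+1}\cong2h$, so $\gamma_k\to1+2^{1/(M+1)}$.

By continuity, every exponent in $(2,\infty)$ is produced by a preference function with at most two values. In all these networks, the weights have exponentially decaying tails.

\medskip
{\em Edge fitness.} Let $f=\eta w$ with $\Delta>0$, in analogy with the Bianconi--Barab\'asi model \cite{bb01}. The fitness $\eta\in(0,1]$ is random, and its support reaches $1$. Then
\[
m(\theta)=\E\frac{\eta}{\theta-\eta\Delta}\quad(\theta\ge\Delta)\,,\qquad m(\theta)=\infty\quad(\theta<\Delta)\,.
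\]
Put $I=\E[\eta/(1-\eta)]$, so that $m(\Delta)=I/\Delta$. Condition (\ref{e-M}) is equivalent to $\Delta<2cI$. Its boundary is the familiar condensation point of the corresponding tree \cite{bb01,bcdr07,iyer23}.

In Eq.~(\ref{e-n}), replacing $\eta$ by $1$ gives an upper bound, and keeping only $\eta>1-\epsilon$ gives a lower bound. Hence $\Prob(n\ge j)=j^{-\lambda/\Delta+o(1)}$ and $\gamma_w=\gamma_n=1+\lambda/\Delta$. For finite $I$, the uncondensed phase splits into two.
\begin{list}{}{}
\item[(i)] If $\Delta<cI$, then $\alpha>\Delta$. We have $\gamma_s=\gamma_k=1+\lambda/\alpha<\gamma_w$, and statement B applies.
\item[(ii)] If $cI\le\Delta<2cI$, then $\alpha=\Delta$. The three exponents coincide, $\gamma_s=\gamma_k=\gamma_w$.
\end{list}
The new transition lies at exactly half the condensation value of $\Delta$, for every fitness distribution with finite $I$. The weight exponent is analytic at this point, but the degree exponent is not. For example, the fitness density $2(1-\eta)$ with $c=1$ gives the two transitions at $\Delta=1$ and $\Delta=2$.

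\medskip
{\em Frozen random weights.} Finally, let $f_n=w_n=w_0$, where $w_0$ is random with finite mean. This is an edge analogue of the model of Ref.~\cite{ak05}. Here $m(\theta)=\E w_0/\theta$, so $\beta=2$. Given $w_0$ and $T$, the counter is Poisson with mean $w_0T$, so $\gamma_n=\gamma_w$. Therefore $\gamma_s=\gamma_k=\min(3,\gamma_w)$. For $\gamma_w<3$, the ratio of growth rates alone would give the wrong exponent.

\section{A network without stationary distributions}\label{s-counter}

Can condition (\ref{e-M}) simply be dropped? For $p_2=1$, the family tree of the edges is a generalized preferential attachment tree in which each selection produces two children. Iyer conjectured that in such trees the fraction of vertices of each degree converges almost surely, for every preference function (Conjecture 1.1 in the arXiv version of Ref.~\cite{iyer23}). We show that this is false.

\medskip
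{\bf C. Absence of a limit.} {\em For $p_2=1$ there is a nonrandom sequence $f_n\ge1$, with $m(4)<\infty$, for which the fraction of never selected edges almost surely has upper limit $1$ and lower limit less than $1$. The same holds for the fraction of vertices of degree two.}

\medskip
We alternate slow steps with very fast blocks. Galganov and Ilienko \cite{gi26} used such sequences to produce explosion, and Iyer \cite{iyer26} used them to rule out persistent hubs. Our blocks are short enough that the process does not explode.

All terms of the sequence equal $1$, except in blocks $i=1,2,\ldots$. Block $i$ is preceded by a total of $S_i$ unit terms and consists of $L_i$ terms equal to $h_i$, where
\[
L_i=\lceil2^{-i-4}\,5^{S_i}\rceil\,,\qquad h_i=3\cdot2^iL_i^2\,h_{i-1}\,,\qquad h_0=1\,.
\]
The increasing numbers $S_i\ge i+4$ will be chosen one after another. For any such choice,
\begin{equation}
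m(4)\le\sum_{j\ge1}5^{-j}+\sum_{i\ge1}L_i5^{-S_i}\le\frac14+\frac18=\frac38\,.
\label{e-38}
\end{equation}

{\em The upper limit.} Suppose that the first $i-1$ blocks are fixed. Until some edge reaches block $i$, the network evolves as if the later blocks were absent. This truncated rule is bounded and also satisfies Eq.~(\ref{e-38}), so its growth rate is $\lambda_i<4$. By Eq.~(\ref{e-nerman}), the number of its edges and the number of its never selected edges both grow as $e^{\lambda_it}$, with almost surely positive and finite amplitudes.

Put $r=1+\lambda_i<5$ and $J=\ln r-1+1/r>0$, and fix $\epsilon>0$ with $re^{2\epsilon}<5$. For a large candidate value $S$ of $S_i$, consider the times
\[
u=S(J+\epsilon)/\lambda_i\,,\qquad\ell=S/r\,.
\]
An edge that has never been selected by time $u$ completes $S$ slow steps within a further time $\ell$ with probability at least
\[
e^{-\ell}\ell^S/S!=e^{-SJ+O(\ln S)}\,.
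\]
It crosses the earlier blocks in total time at most $1$ with a positive probability that does not depend on $S$. There are of order $e^{S(J+\epsilon)}$ such edges, and they evolve independently. So, with probability tending to one as $S\to\infty$, some edge reaches block $i$ by time $u+\ell+1$.

At that time the number of edges under the truncated rule is of order
\[
e^{\lambda_i(u+\ell)}=(re^{\epsilon})^S=o(5^S)\,.
\]
We can therefore choose $S_i$ so that, with probability at least $1-2^{-i}$, the network has at most $L_i/i$ edges when the first edge reaches block $i$.

During the next $L_i$ steps there are then at most $3L_i$ edges. As long as only this edge is selected, all the others have attractiveness at most $h_{i-1}$. So all $L_i$ steps select this edge, except with probability at most $3L_i^2h_{i-1}/h_i=2^{-i}$. After this burst, the fraction of never selected edges is at least $2i/(2i+1)$. By the Borel--Cantelli lemma, this happens for all large $i$, and the upper limit is $1$.

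\medskip
{\em The lower limit.} By Eq.~(\ref{e-38}), the number of edges under the full rule satisfies $\E Z(t)\le e^{4t}\sum_g(3/4)^g=4e^{4t}$. So, almost surely, $Z(t)\le e^{5t}$ for all large integers $t$. Hence $Z(t+1)\le e^6Z(t)$ for infinitely many integers $t$.

Since $f_n\ge1$, each edge present at time $t$ is selected before time $t+1$ with probability at least $1-1/e$, independently of the others. Also, $Z(t)\ge t$ for large $t$, because the first edge alone creates edges at rate at least $2$. By Hoeffding's inequality and the conditional Borel--Cantelli lemma, at least $Z(t)/2$ edges are selected in this interval, for all large integers $t$. The fraction of never selected edges is therefore at most $1-e^{-6}/2$ infinitely often.

Finally, an added vertex has degree two exactly when neither of its founding edges has been selected. Every edge but the first is a founding edge of exactly one vertex. So both conclusions carry over to the vertices of degree two, and statement C is proved.

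\section{Discussion and summary}\label{s-summary}

The reason for the robustness found here is simple. Even if an individual edge saturates, each of its selections may give its ends new edges, and these can be selected in turn. The attractiveness of a vertex thus grows in proportion to its degree, although no linear law was put into the rules. The preference function sets the proportionality coefficient, and hence the exponent. Exceptionally attractive edges provide a second source of hubs, and Eq.~(\ref{e-main}) says that the heavier of the two tails prevails.

Some questions remain open. For $\gamma_n\le1+\beta$ we have found the exponent but not the amplitude. We have not treated the condensed phase, attachment to several edges in one step, or fitnesses correlated through the vertices as in Ref.~\cite{fims22}. Statement C shows that an extension beyond condition (\ref{e-M}) requires some other restriction on the preference function.

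In summary, we have extended the exponents (\ref{e-dm}) from linear preference to all rules satisfying the Malthusian condition, and we have proved that $\gamma_s=\min(\gamma_k,\gamma_w)$ throughout this class. Attachment to edges yields exact power-law asymptotics for every sublinear preference function. With edge fitness, it yields a transition that precedes condensation.

\end{document}
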